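\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bfseries
A Short Proof of the Lifespan Dichotomies for Semilinear\\
Heat Equations with the Logarithmic Laplacian\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the lifespan of nonnegative mild solutions of
\[
\partial_tu+(-\Delta)^{\ln}u=f(u),\qquad u(0,\cdot)=\mu u_0 .
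\]
H.~Chen, R.~Chen, Hauer and Wang proved a dichotomy for this problem.
Depending on the growth of $f$, either every amplitude $\mu>0$ gives a
lifespan shorter than the linear one, or there is a threshold amplitude.
The dividing power is $2$ when $u_0$ decays faster or more slowly than
$|x|^{-N}$, and $3/2$ when it decays like $|x|^{-N}$.

We give a short proof, under the same hypotheses, which treats the three
regimes together. The weight $(1+|x|)^{-b}$ is an infimum of translates of
$|x|^{-b}$, so the Riesz composition formula bounds its evolution at once.
From this we deduce that a multiple of the linear solution is a
supersolution up to the terminal time, even at the dividing power.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Let $N\ge1$ and $\mu>0$. The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:cauchy}
\begin{cases}
\partial_tu+(-\Delta)^{\ln}u=f(u)&\text{in }(0,T)\times\R^N,\\
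u(0,\cdot)=\mu u_0&\text{in }\R^N,
\end{cases}
\end{equation}
where $(-\Delta)^{\ln}$ is the logarithmic Laplacian of Chen and Weth
\cite{CW}. With $\br{x}:=1+|x|$, the data are assumed to satisfy
\begin{itemize}
\item[$(\mathcal U_\alpha)$] $u_0\ge0$ is measurable and not a.e.\ zero, and
$u_0(x)\le C\br{x}^{-\alpha}$ a.e.\ for some $C,\alpha>0$;
\item[$(\mathcal F)$] $f:[0,\infty)\to[0,\infty)$ is nondecreasing and
locally Lipschitz, and $f(0)=0$.
\end{itemize}

For the classical and fractional Laplacians, the Fujita exponent is
determined by how fast the linear flow decays as $t\to\infty$
\cite{Fujita,Sugitani}. The logarithmic flow lives only for a finite time,
and what matters is how fast it grows at the end. Its kernel, studied by
Chen and V\'eron \cite{CV}, is the Riesz kernel of order $2t$:
\[
\mathcal P(t,x)=\mathcal P_0(t)|x|^{2t-N},\qquad
\mathcal P_0(t)=\frac{\Gamma(\frac N2-t)}{\pi^{N/2}4^t\,\Gamma(t)},
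\qquad 0<t<\frac N2 .
\]
We write $S(t)g:=\mathcal P(t,\cdot)*g$ and $H(t,x):=S(t)u_0(x)$, and read
\eqref{eq:cauchy} as the integral equation
\begin{equation}\label{eq:mild}
u=\mathcal T_\mu u,\qquad\text{where}\qquad
\mathcal T_\mu u(t):=\mu H(t)+\int_0^tS(t-s)f(u(s))\,ds .
\end{equation}
The following notions are those of H.~Chen, R.~Chen, Hauer and Wang
\cite{CCHW}.

\begin{definition}\label{def:mild}
The \emph{linear lifespan} $T_{\mu,0}$ is the supremum of all
$\tau\in(0,N/2]$ with $\sup_{0<t<\tau}\|H(t)\|_{L^\infty}<\infty$.
For $0<T\le T_{\mu,0}$, call a measurable function
$u:(0,T)\times\R^N\to[0,\infty)$ \emph{admissible} if $u/H$ is essentially
bounded on $(0,\tau)\times\R^N$ for each $\tau<T$. A \emph{mild solution} on
$(0,T)$ is an admissible function which satisfies \eqref{eq:mild} at every
point. The \emph{lifespan} $T_{\mu,f}$ is the supremum of all
$T\le T_{\mu,0}$ for which there is a mild solution on $(0,T)$, and is $0$
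if there is no such $T$.
\end{definition}

Three kinds of tail are considered. In each, the inequalities are required
for a.e.\ $x$ outside some ball, with constants $c,C>0$:
\begin{alignat}{2}
u_0(x)&\le C\br{x}^{-\alpha},&\qquad&\alpha>N
\quad\text{(fast decay)},\label{eq:fast}\\
c\br{x}^{-\alpha}\le u_0(x)&\le C\br{x}^{-\alpha},&&0<\alpha<N
\quad\text{(slow decay)},\label{eq:slow}\\
c\br{x}^{-\alpha}\le u_0(x)&\le C\br{x}^{-\alpha},&&\alpha=N
\quad\text{(critical decay)}.\label{eq:crit}
\end{alignat}
The growth of $f$ is measured by
\[
\Phi_f(\rho):=\int_\rho^\infty\frac{d\sigma}{f(\sigma)},\qquad
\Lambda_k:=\liminf_{\rho\to\infty}\rho^{1/k}\Phi_f(\rho)\in[0,\infty],
\qquad k=1,2 .
\]
Thus $\Lambda_1=0$ and $\Lambda_2=0$ are the weighted and square-root
weighted Osgood tail conditions of \cite{CCHW}. When they fail, one also
assumes
\begin{equation}\tag{$\mathcal F_\infty$}\label{eq:Finf}
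\limsup_{\rho\to\infty}\frac{f(\rho)}{\rho}\,\Phi_f(\rho)<\infty .
\end{equation}
As in \cite{CCHW}, this is understood to include $\Phi_f(\rho)<\infty$ for
large $\rho$, which is automatic unless $f\equiv0$.

The two dichotomies below are Theorems~1.3 and~1.4 of \cite{CCHW}.

\begin{theorem}[Noncritical regimes]\label{thm:noncrit}
Let $(\mathcal U_\alpha)$ and $(\mathcal F)$ hold.
\begin{enumerate}
\item[\textup{(a)}] If $\Lambda_1=0$, then $0<T_{\mu,f}<N/2$ for all
$\mu>0$. If also \eqref{eq:slow} holds, then
$0<T_{\mu,f}<T_{\mu,0}=\alpha/2$ for all $\mu>0$.
\item[\textup{(b)}] Let $\Lambda_1>0$, let \eqref{eq:Finf} hold, and let
$u_0$ satisfy \eqref{eq:fast} or \eqref{eq:slow}. Then
$T_{\mu,0}=\frac12\min\{\alpha,N\}$, and there is $\mu^*\in(0,\infty)$ with
\begin{equation}\label{eq:threshold}
T_{\mu,f}=T_{\mu,0}\ \text{ for }0<\mu<\mu^*,\qquad
0<T_{\mu,f}<T_{\mu,0}\ \text{ for }\mu>\mu^*,\qquad
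\lim_{\mu\to\infty}T_{\mu,f}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Critical regime]\label{thm:crit}
Let $(\mathcal U_\alpha)$, $(\mathcal F)$ and \eqref{eq:crit} hold. Then
$T_{\mu,0}=N/2$, and:
\begin{enumerate}
\item[\textup{(a)}] If $\Lambda_2=0$, then $0<T_{\mu,f}<N/2$ for all
$\mu>0$.
\item[\textup{(b)}] If $\Lambda_2>0$ and \eqref{eq:Finf} holds, then
\eqref{eq:threshold} holds for some $\mu^*\in(0,\infty)$.
\end{enumerate}
\end{theorem}

We prove both theorems at once. The tail of $u_0$ enters through a terminal
time $T_*$ and a growth order $k$, with
$\|H(t)\|_{L^\infty}\asymp(T_*-t)^{-k}$. These, and the dividing power $p$,
are fixed throughout as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
\hline
tail of $u_0$&$T_*$&$k$&$p=1+1/k$\\ \hline
fast \eqref{eq:fast}&$N/2$&$1$&$2$\\
slow \eqref{eq:slow}&$\alpha/2$&$1$&$2$\\
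critical \eqref{eq:crit}&$N/2$&$2$&$3/2$\\ \hline
\end{tabular}
\end{center}

The main difficulty is existence up to $T_*$ for small $\mu$ when $f$ grows
like $u^p$. Weissler's criterion \cite{Weissler} would require
$\int^{T_*}\|H(s)\|_{L^\infty}^{p-1}\,ds<\infty$, and this integral diverges
logarithmically. We show that its usual consequence holds nevertheless:
\begin{equation}\label{eq:key}
\int_0^tS(t-s)\bigl(H(s)^p\bigr)\,ds\le C_*H(t),\qquad 0<t<T_* .
\end{equation}
Then $2\mu e^{Lt}H$ is a supersolution for a suitable $L$ and small $\mu$,
and it is visibly admissible. The tool behind \eqref{eq:key} is the identity
$1+|x|=\max_{|e|=1}|x+e|$, which reduces the evolution of $\br{x}^{-b}$ to
the semigroup law for the kernel.

\smallskip
We now describe the relation to earlier work. The only previous proof that
we know is that of \cite{CCHW}. It uses a separate profile for each regime,
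four convolution estimates obtained by dividing $\R^N$ into three regions,
and two estimates of singular time integrals (Lemmas~2.6, 2.7, 4.1, 4.2, 5.1
and~5.2 there). It then solves an auxiliary nonlinear equation, converts its
solution into a supersolution, and checks admissibility afterwards. Here
those six lemmas are replaced by Lemmas~\ref{lem:weight} and~\ref{lem:linear}
and Proposition~\ref{prop:key}, and the remaining three steps are not needed.
Nor do we need the contraction, uniqueness and continuity arguments of
\cite{CCHW}, which we do not reprove.

Several ideas are borrowed. The comparison with an ordinary differential
equation on a compact set, the lower bounds for $H$ (there for bounded $x$),
and the use of \eqref{eq:Finf} to bound $f$ by a power all come from
\cite{CCHW}. So do the supersolution $\mu e^{Lt}H$ for $f$ of linear growth
and the idea, in its Lemma~5.2, of giving up some spatial decay to absorb a
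logarithm. Monotone iteration below a multiple of the linear solution is
classical \cite{Weissler,RS}; see \cite{CFL,MP} for recent criteria of
Weissler's type for sub-Markovian semigroups. Inequalities of the form
\eqref{eq:key} are familiar as solvability conditions for elliptic problems
\cite{BC,KV}. Lemma~\ref{lem:weight} is an instance of the classical
principle that an infimum of supersolutions is a supersolution, although we
have not seen it proved in this way. For the influence of the initial tail
and for Osgood-type dichotomies in the classical and fractional settings,
see \cite{LN,LS}. The only result that we use without proof, apart from
basic analysis, is the Riesz composition formula \eqref{eq:riesz}.

\smallskip
Section~\ref{sec:linear} contains the linear estimates.
Section~\ref{sec:lifespan} gives one lemma for bounding the lifespan from
below and one for bounding it from above. Section~\ref{sec:main} proves
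\eqref{eq:key} and the two theorems.

\section{Preliminaries and Linear Estimates}\label{sec:linear}

The letters $c,C$ denote positive constants which may change from line to
line and depend only on $N$, $\alpha$ and $u_0$.

\subsection{The kernel and algebraic weights}

Since $\Gamma(z+1)=z\Gamma(z)$,
\[
\mathcal P_0(t)=\frac{2t}{N-2t}\cdot
\frac{\Gamma(\frac N2-t+1)}{\pi^{N/2}4^t\,\Gamma(t+1)} .
\]
The last factor is continuous and positive on $[0,N/2]$. Hence, with
constants depending only on $N$,
\begin{equation}\label{eq:P0}
\frac{ct}{N-2t}\le\mathcal P_0(t)\le\frac{Ct}{N-2t},\qquad 0<t<\frac N2 .
\end{equation}
The Riesz composition formula \cite[Chapter~I, \S1]{Landkof} states that
\begin{equation}\label{eq:riesz}
\bigl(\mathcal P(\tau,\cdot)*\mathcal P(\sigma,\cdot)\bigr)(x)
=\mathcal P(\tau+\sigma,x)
\qquad\text{for }x\ne0,\quad \tau,\sigma>0,\quad \tau+\sigma<\frac N2 .
\end{equation}
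By Tonelli's theorem it gives, at every point,
\begin{equation}\label{eq:semigroup}
S(t-s)H(s)=H(t),\qquad 0<s<t<\frac N2 .
\end{equation}

\begin{lemma}\label{lem:weight}
If $0<2\tau<b<N$, then for all $x\in\R^N$,
\[
S(\tau)\br{\cdot}^{-b}(x)\le
\frac{C\,b}{(N-b)(b-2\tau)}\,\br{x}^{-(b-2\tau)} .
\]
\end{lemma}

\begin{proof}
Fix $x$, choose a unit vector $e$ with $|x+e|=\br{x}$, and put
$\sigma=(N-b)/2$. For all $y$ we have $|y+e|\le\br{y}$, so
$\br{y}^{-b}\le|y+e|^{-b}=\mathcal P(\sigma,y+e)/\mathcal P_0(\sigma)$.
By \eqref{eq:riesz},
\[
S(\tau)\br{\cdot}^{-b}(x)\le
\frac{\mathcal P(\sigma+\tau,x+e)}{\mathcal P_0(\sigma)}
=\frac{\mathcal P_0(\sigma+\tau)}{\mathcal P_0(\sigma)}\,
\br{x}^{-(b-2\tau)} .
\]
By \eqref{eq:P0}, $\mathcal P_0(\sigma+\tau)\le C/(b-2\tau)$ and
$\mathcal P_0(\sigma)\ge c(N-b)/b$.
\end{proof}

\subsection{Two-sided bounds for the linear solution}

One lower bound holds for every nontrivial $u_0\ge0$. Choose $R\ge1$ with
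$\int_{B_R}u_0>0$. Since $|x-y|\le R\br{x}$ for $y\in B_R$, integration over
$B_R$ and \eqref{eq:P0} give
\begin{equation}\label{eq:universal}
H(t,x)\ge\frac{ct}{N-2t}\,\br{x}^{-(N-2t)},\qquad
0<t<\frac N2,\quad x\in\R^N .
\end{equation}

\begin{lemma}\label{lem:linear}
Assume $(\mathcal U_\alpha)$ and one of \eqref{eq:fast}--\eqref{eq:crit},
and write $a=2(T_*-t)$. Then, for all $x\in\R^N$,
\begin{alignat}{2}
H(t,x)&\le Ca^{-k}\br{x}^{-3a/4}&\qquad&\text{if }0<t<T_*,
\label{eq:upper}\\
H(t,x)&\ge c\,a^{-k}\br{x}^{-a}&&\text{if }T_*/2\le t<T_* .
\label{eq:lower}
\end{alignat}
In particular, $T_{\mu,0}=T_*$.
\end{lemma}

\begin{proof}
As $u_0$ is essentially bounded, $u_0\le C\br{\cdot}^{-\alpha}$ a.e.\ in
$\R^N$, where $\alpha$ is the exponent of the tail.

\emph{Upper bound.} For slow decay, apply Lemma~\ref{lem:weight} with
$\tau=t$ and $b=\alpha$, so that $b-2t=a$. For critical decay, apply it with
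$\tau=t$ and $b=N-a/4$, so that $N-b=a/4$ and $b-2t=3a/4$. For fast decay,
$u_0$ is integrable, and $u_0(y)\le C\br{x}^{-N}$ for a.e.\ $y$ with
$|x-y|\le\br{x}/2$. Integrating over this ball and over its complement, and
using \eqref{eq:P0}, we get
\[
H(t,x)\le C\mathcal P_0(t)\Bigl(\frac1t+\|u_0\|_{L^1}\Bigr)\br{x}^{2t-N}
\le Ca^{-1}\br{x}^{-a}.
\]

\emph{Lower bound.} For fast decay this follows from \eqref{eq:universal}.
In the other two cases, take $R\ge1$ such that $u_0(y)\ge c|y|^{-\alpha}$
for a.e.\ $|y|\ge R$. If $|y|\ge R\br{x}$, then $|x-y|\le2|y|$. As
$\alpha-2t=a$, it follows that
\[
H(t,x)\ge c\,\mathcal P_0(t)\int_{R\br{x}}^\infty r^{-a-1}\,dr
\ge c\,\mathcal P_0(t)\,a^{-1}\br{x}^{-a}.
\]
Finally, $\mathcal P_0(t)\ge ca^{1-k}$ on $[T_*/2,T_*)$ by \eqref{eq:P0}.
\end{proof}

\section{Existence and Lifespan Properties}\label{sec:lifespan}

Throughout this section $(\mathcal U_\alpha)$ and $(\mathcal F)$ hold, except
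in Remark~\ref{rem:nonexistence}.

\subsection{Supersolutions and local existence}

\begin{lemma}\label{lem:super}
Let $0<T\le T_{\mu,0}$. If $U$ is admissible and $\mathcal T_\mu U\le U$ on
$(0,T)\times\R^N$, then $T_{\mu,f}\ge T$. Moreover, $T_{\mu,f}$ is positive
and nonincreasing in $\mu$.
\end{lemma}

\begin{proof}
The map $\mathcal T_\mu$ preserves order, so the iterates $v_0=0$,
$v_{n+1}=\mathcal T_\mu v_n$ increase and stay below $U$. Their limit is
admissible, and it solves \eqref{eq:mild} by monotone convergence. This
proves the first claim. A mild solution with amplitude $\mu$ can serve as
$U$ for any smaller amplitude, which proves monotonicity.

For positivity, let $b=\min\{\alpha,N/2\}$. By Lemma~\ref{lem:weight}, $H$
is bounded by some $M$ for $t\le b/4$. Take $L>0$ with $f(s)\le Ls$ on
$[0,2\mu M]$. By \eqref{eq:semigroup},
\[
\mathcal T_\mu(2\mu H)\le\mu H+2\mu LtH\le2\mu H
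\qquad\text{for }t<\min\Bigl\{\frac b4,\frac1{2L}\Bigr\},
\]
so the first claim applies with $U=2\mu H$.
\end{proof}

\subsection{Osgood comparison on a cube}

Let $Q$ be a translate of $[-1,1]^N$. For each $x\in Q$, the cube contains
one of the $2^N$ orthants of the ball $B_1(x)$. So by \eqref{eq:P0} there is
$\kappa=\kappa(N)>0$ such that
\begin{equation}\label{eq:cube}
S(\tau)\mathbf 1_Q(x)\ge
2^{-N}|\mathbb S^{N-1}|\,\frac{\mathcal P_0(\tau)}{2\tau}\ge\kappa,
\qquad x\in Q,\quad 0<\tau<\frac N2 .
\end{equation}

\begin{lemma}\label{lem:osgood}
Let $0<t_0<T\le T_{\mu,f}$, and suppose that $\mu H\ge M>0$ on
$[t_0,T)\times Q$. Then
\[
\kappa(T-t_0)\le\Phi_f(M).
\]
\end{lemma}

\begin{proof}
If $f(M)=0$, then $\Phi_f(M)=\infty$ because $f$ is locally Lipschitz. So
let $f(M)>0$. It suffices to treat $T<T_{\mu,f}$, and then there is a mild
solution $u$ on $(0,T)$. For $t_0\le t<T$ set
\[
m(t):=\inf_{[t,T)\times Q}u,\qquad
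y(t):=M+\kappa\int_{t_0}^tf(m(r))\,dr .
\]
The function $m$ is finite and nondecreasing, so $y$ is well defined and
locally Lipschitz. By \eqref{eq:mild} and \eqref{eq:cube}, $u\ge y(t)$ on
$[t,T)\times Q$. Thus $m\ge y$, and $y'=\kappa f(m)\ge\kappa f(y)$ a.e.
Dividing by $f(y)$ and integrating gives
\begin{equation}\label{eq:ode}
\kappa(t-t_0)\le\int_M^{y(t)}\frac{d\sigma}{f(\sigma)}
\le\int_M^{u(t,x)}\frac{d\sigma}{f(\sigma)},
\qquad (t,x)\in[t_0,T)\times Q .
\end{equation}
The right-hand side is at most $\Phi_f(M)$. Let $t\uparrow T$.
\end{proof}

\begin{remark}\label{rem:nonexistence}
The same computation gives the instantaneous nonexistence result
\cite[Theorem~1.1]{CCHW}, which is not needed below. Let $u_0\ge0$ be
measurable and nontrivial, and let $f\ge0$ be continuous and nondecreasing
with $\int_{0^+}d\sigma/f(\sigma)<\infty$. Suppose that $u\ge0$ is a finite
solution of \eqref{eq:mild} on $(0,T)$, where $T\le N/2$. The derivation of
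\eqref{eq:ode} still applies. With $t_0=T/3$, every cube admits some $M>0$
by \eqref{eq:universal}. Hence
$\int_0^{u(t,x)}d\sigma/f(\sigma)\ge\kappa T/3$ for all $x$ and all
$t\ge2T/3$, so $u$ is bounded below there by a positive constant. The kernel
is not integrable, so the integral in \eqref{eq:mild} is infinite for
$t>2T/3$, a contradiction.
\end{remark}

\section{Blow-Up and Threshold Behavior in the Three Regimes}
\label{sec:main}

We first prove \eqref{eq:key}. Taking the $p$-th power more than recovers
the spatial decay that was given up in \eqref{eq:upper}, because
$\frac34p\ge\frac98>1$.

\begin{proposition}\label{prop:key}
Under the assumptions of Lemma~\ref{lem:linear}, there is $C_*>0$ such that
\eqref{eq:key} holds at every point of $(0,T_*)\times\R^N$.
\end{proposition}

\begin{proof}
For $s\le T_*/2$, \eqref{eq:upper} gives $H(s)^p\le CH(s)$. By
\eqref{eq:semigroup}, these times contribute at most $CH(t)$ to the
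integral.

Now let $T_*/2<s<t<T_*$, and write $a=2(T_*-t)$ and $b=2(T_*-s)$. Then
$0<a<b\le N/2$ and $2(t-s)=b-a$. Since $kp=k+1$, \eqref{eq:upper} gives
\[
H(s)^p\le Cb^{-k-1}\br{\cdot}^{-9b/8}.
\]
Apply Lemma~\ref{lem:weight} with $\tau=t-s$ and exponent $9b/8\le9N/16$.
As $9b/8-2\tau=a+b/8$, we obtain
\[
S(t-s)\br{\cdot}^{-9b/8}(x)\le\frac{Cb}{a+b/8}\,\br{x}^{-a-b/8}
\le C\br{x}^{-a}.
\]
Therefore, by \eqref{eq:lower},
\[
\int_{T_*/2}^tS(t-s)\bigl(H(s)^p\bigr)(x)\,ds
\le C\br{x}^{-a}\int_a^\infty b^{-k-1}\,db
\le Ca^{-k}\br{x}^{-a}\le CH(t,x).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:noncrit} and~\ref{thm:crit}}]
By Lemma~\ref{lem:super}, $T_{\mu,f}>0$ in all cases. By
Lemma~\ref{lem:linear}, $T_{\mu,0}=T_*$ in each of the three regimes. Let
$Q=[-1,1]^N$.

\medskip\noindent
\textbf{(a).} Suppose that $T_{\mu,f}=T_*$ for some $\mu>0$. For
$0<a\le T_*$, \eqref{eq:lower} gives $\mu H\ge c\mu a^{-k}$ on
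$[T_*-a/2,T_*)\times Q$, with $c$ independent of $a$. By
Lemma~\ref{lem:osgood}, $\kappa a/2\le\Phi_f(c\mu a^{-k})$. In terms of
$\rho=c\mu a^{-k}$, this says that
\[
\rho^{1/k}\Phi_f(\rho)\ge\frac\kappa2(c\mu)^{1/k}
\qquad\text{for all large }\rho,
\]
so $\Lambda_k>0$. Consequently, $\Lambda_k=0$ forces $T_{\mu,f}<T_*$ for
every $\mu>0$.

This argument used only $T_{\mu,f}\le T_*$ and \eqref{eq:lower}. By
Definition~\ref{def:mild} and \eqref{eq:universal}, both hold with
$(T_*,k)=(N/2,1)$ for every $u_0$ satisfying $(\mathcal U_\alpha)$. This
gives the first assertion of Theorem~\ref{thm:noncrit}(a), which has no tail
hypothesis.

\medskip\noindent
\textbf{(b).} Assume $\Lambda_k>0$ and \eqref{eq:Finf}.

\smallskip\noindent
\emph{Step 1. Small amplitudes.} As $\rho\to\infty$, the two assumptions
give $f(\rho)=O(\rho/\Phi_f(\rho))=O(\rho^p)$. Together with $(\mathcal F)$,
this yields $L>0$ such that $f(s)\le L(s+s^p)$ for all $s\ge0$. The function
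\[
U(t,x):=2\mu e^{Lt}H(t,x)
\]
is admissible on $(0,T_*)$. By \eqref{eq:semigroup} and
Proposition~\ref{prop:key},
\begin{align*}
\mathcal T_\mu U
&\le\mu H+2\mu(e^{Lt}-1)H+LC_*(2\mu e^{LT_*})^pH\\
&=U-\bigl[\mu-LC_*(2\mu e^{LT_*})^p\bigr]H .
\end{align*}
Since $p>1$, the bracket is nonnegative for small $\mu$. For such $\mu$,
Lemma~\ref{lem:super} gives $T_{\mu,f}=T_*$.

\smallskip\noindent
\emph{Step 2. Large amplitudes.} Fix $\varepsilon\in(0,T_*)$. By
\eqref{eq:universal}, $H\ge c_\varepsilon>0$ on
$[\varepsilon/2,\varepsilon)\times Q$. If $T_{\mu,f}\ge\varepsilon$, then
Lemma~\ref{lem:osgood} gives
$\kappa\varepsilon/2\le\Phi_f(c_\varepsilon\mu)$. This is false for large
$\mu$, because $\Phi_f(\rho)$ is finite for large $\rho$ and hence tends to
zero. Thus $T_{\mu,f}\to0$ as $\mu\to\infty$.

\smallskip\noindent
\emph{Step 3. The threshold.} By Steps 1 and 2,
$\mu^*:=\sup\{\mu>0:T_{\mu,f}=T_*\}$ lies in $(0,\infty)$. Since $T_{\mu,f}$
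is positive and nonincreasing in $\mu$, \eqref{eq:threshold} follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BC} H.~Brezis and X.~Cabr\'e,
Some simple nonlinear PDE's without solutions,
\emph{Boll. Unione Mat. Ital.} (8) \textbf{1-B} (1998), 223--262.

\bibitem{CFL} R.~Castillo, R.~Freire and M.~Loayza,
Global and nonglobal solutions for an abstract semilinear heat equation,
arXiv:2610.04550 (2026).

\bibitem{CCHW} H.~Chen, R.~Chen, D.~Hauer and J.~Wang,
Sharp lifespan dichotomies and threshold phenomena for semilinear heat
equations driven by the logarithmic Laplacian, arXiv:2607.29318 (2026).

\bibitem{CV} H.~Chen and L.~V\'eron,
The Cauchy problem associated to the logarithmic Laplacian with an
application to the fundamental solution,
\emph{J. Funct. Anal.} \textbf{287} (2024), 110470.

\bibitem{CW} H.~Chen and T.~Weth,
The Dirichlet problem for the logarithmic Laplacian,
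\emph{Comm. Partial Differential Equations} \textbf{44} (2019), 1100--1139.

\bibitem{Fujita} H.~Fujita,
On the blowing up of solutions of the Cauchy problem for
$u_t=\Delta u+u^{1+\alpha}$,
\emph{J. Fac. Sci. Univ. Tokyo Sect. I} \textbf{13} (1966), 109--124.

\bibitem{KV} N.~J.~Kalton and I.~E.~Verbitsky,
Nonlinear equations and weighted norm inequalities,
\emph{Trans. Amer. Math. Soc.} \textbf{351} (1999), 3441--3497.

\bibitem{LS} R.~Laister and M.~Sier\.z\k{e}ga,
A blow-up dichotomy for semilinear fractional heat equations,
\emph{Math. Ann.} \textbf{381} (2021), 75--90.

\bibitem{Landkof} N.~S.~Landkof,
\emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LN} T.-Y.~Lee and W.-M.~Ni,
Global existence, large time behavior and life span of solutions of a
semilinear parabolic Cauchy problem,
\emph{Trans. Amer. Math. Soc.} \textbf{333} (1992), 365--378.

\bibitem{MP} G.~Meglioli and F.~Punzo,
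Semigroup criteria for blow-up and global existence of semilinear heat
equations on metric measure spaces, arXiv:2610.01588 (2026).

\bibitem{RS} J.~C.~Robinson and M.~Sier\.z\k{e}ga,
Supersolutions for a class of semilinear heat equations,
\emph{Rev. Mat. Complut.} \textbf{26} (2013), 341--360.

\bibitem{Sugitani} S.~Sugitani,
On nonexistence of global solutions for some nonlinear integral equations,
\emph{Osaka J. Math.} \textbf{12} (1975), 45--51.

\bibitem{Weissler} F.~B.~Weissler,
Existence and non-existence of global solutions for a semilinear heat
equation, \emph{Israel J. Math.} \textbf{38} (1981), 29--40.

\end{thebibliography}

\end{document}
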